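\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rank-one transformations with bounded cutting parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize trivial centralizer for all rank-one transformations with bounded cutting parameter, with no bound on the spacers, and show that the bound on the cutting parameter cannot be removed. For minimal self-joinings we show that no comparable test exists. This property is complete coanalytic, already among mildly mixing transformations with three cuts at every stage and arbitrarily slowly growing spacers. These results answer questions of Gao and Hill and of Ryzhikov.
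\end{abstract}
\maketitle

\section{Introduction}

One would like to read the dynamical properties of a rank-one transformation off the numbers used to build it. This paper concerns two such properties, trivial centralizer and MSJ (minimal self-joinings of all orders). Chacon's transformation has both \cite{dJ,dJRS}.

The numbers in question are a \emph{cutting parameter} $(q_n)$, with $q_n\ge2$, and a \emph{spacer parameter} $(a_{n,i})$, $0<i<q_n$. They determine words
\[
v_0=0,\qquad v_{n+1}=v_n1^{a_{n,1}}v_n\cdots 1^{a_{n,q_n-1}}v_n
\]
of lengths $h_n$. We call a pair of parameters a \emph{description} of the probability preserving transformation $T$ that it produces. A transformation has many descriptions. Put
\[
S(N,k)=\{a_{n,i}: N\le n<N+k,\ 0<i<q_n\}.
\]

When both parameters are bounded, Gao and Hill \cite{GH} proved that $T$ has trivial centralizer iff its canonical cutting parameter is bounded, iff
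\begin{equation}\label{GHtest}
\text{for some $k$, every set $S(N,k)$ has at least two elements.}
\end{equation}
Ryzhikov \cite{R1} proved that such a $T$ has MSJ iff it is totally ergodic and has trivial centralizer (see also \cite{GH2}). Danilenko \cite{Da} treated both results for bounded constructions with spacers above the last column, and \cite{GKSXZ} deals with a class in infinite measure. Total ergodicity was characterized in \cite{GH} for bounded cutting parameter and in \cite{FGHSW} in general.

Gao and Hill \cite[Section 5]{GH} asked whether the tests for trivial centralizer and MSJ remain valid when only the cutting parameter is bounded. Ryzhikov \cite[Section 3]{R2} asked whether mild mixing still implies MSJ in that class. The test \eqref{GHtest} does not survive literally: by \cite[Section 4]{R2}, the words $v_{n+1}=v_nv_n1^{\lfloor\sqrt n\rfloor}v_n$ give a rigid transformation. Our first theorem gives the correct general form. For an integer $d\ge0$ let
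\[
\delta_N(d)=h_N^{-1}\,\#\{0\le j<h_N-d: v_N(j)\ne v_N(j+d)\}.
\]

\begin{theorem}\label{thmA}
Let $T$ be described by a bounded cutting parameter and an arbitrary spacer parameter. The following are equivalent.
\begin{enumerate}
\item $T$ has trivial centralizer.
\item Every description of $T$ with bounded cutting parameter is nontrivial and has bounded canonical cutting parameter.
\item There is $k\ge1$ such that for every $N\ge k$ there are $a,a'\in S(N,k)$ with $\delta_N(|a-a'|)\ge1/k$.
\end{enumerate}
\end{theorem}

If for each $k$ the sets $S(N,k)$ have bounded diameter, then (3) reduces to \eqref{GHtest}. So Theorem~\ref{thmA} contains the criteria of Gao--Hill and of Danilenko, and its proof uses neither. Ryzhikov's example shows that the word ``every'' is needed in (2).

Condition (2) fails exactly when $T$ has a \emph{flat} description with bounded cutting parameter, meaning one with arbitrarily long stretches of equal spacers (Definition~\ref{defflat}). A flat description always forces a nontrivial centralizer, and one might hope for the converse for all rank-one transformations. This is false, however slowly the cutting parameter grows.

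\begin{theorem}\label{thmB}
Let $r_n\to\infty$ be positive integers. The transformation given by
\[
v_{n+1}=(v_n1v_n1)^{r_n}(v_nv_n11)^{r_n}v_n
\]
has nontrivial centralizer but has no flat description.
\end{theorem}

We turn to MSJ. Chaika and Robertson \cite{CR} answered a question of Thouvenot by constructing a mildly mixing rank-one transformation without MSJ. Their construction uses unbounded cutting. We work instead with the \emph{Chacon-type} transformations of \cite{R2}, given by
\begin{equation}\label{chacon}
v_{n+1}=v_nv_n1^{a_n}v_n .
\end{equation}
A \emph{tree} is a nonempty subset of $\N^{<\N}$ closed under initial segments.

\begin{theorem}\label{thmC}
Let $\omega(n)\to\infty$ be nondecreasing, with $1\le\omega(n)\le n+1$. There is a continuous map assigning to each tree $\Gamma$ a sequence $(a_n)$ with $1\le a_n\le\omega(n)$, such that the corresponding Chacon-type transformation $T_\Gamma$ satisfies:
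\begin{enumerate}
\item $T_\Gamma$ is mildly mixing, and so is totally ergodic with trivial centralizer;
\item $T_\Gamma$ has MSJ iff $\Gamma$ has no infinite branch.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corD}
There are mildly mixing Chacon-type transformations without MSJ. No Borel condition on $(a_n)\in\prod_n\{1,\dots,\omega(n)\}$ is equivalent to MSJ, even among the mildly mixing ones. The transformations with MSJ form a complete coanalytic subset of $\mathrm{Aut}([0,1],\lambda)$.
\end{corollary}

Several ingredients come from earlier work. Comparing two points across unequal gaps goes back to \cite{dJ,dJRS}. The weak limits in Lemma~\ref{step}, and the use of earlier heights as spacers, appear in \cite{R2}. Chaika and Eskin \cite{CE} obtained joinings as limits of off-diagonals, each close to an average of earlier ones, and \cite{CR} builds on their method. The reduction from trees is in the spirit of \cite{FRW}.

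Section 2 fixes notation and lists the results we quote. Theorems~\ref{thmA} and \ref{thmB} are proved in Section 3, and Theorem~\ref{thmC} and its corollary in Section 4. Section 5 contains some closing comments.

\section{Preliminaries}

We follow the conventions of \cite{GH}. A description is required to satisfy $\sum_n(h_{n+1}-q_nh_n)/h_{n+1}<\infty$. It produces, on a Lebesgue probability space $(X,\mu)$, increasing towers $X_n=\bigsqcup_{0\le j<h_n}T^jB_n$ with $\mu(X_n)\to1$, whose levels generate the measure algebra. The zeros of $v_n$ mark the levels of $X_n$ that lie in $B_0$. An \emph{$n$-block} is a copy of the stage-$n$ tower inside a later tower. The number of spacer levels between consecutive $n$-blocks is called a \emph{gap}.

Write $\ell_n(x)=j$ if $x\in T^jB_n$ with $0\le j<h_n$, and $\ell_n(x)=*$ if $x\notin X_n$. A function on $X$ or on $X\times X$ is \emph{$n$-simple} if it depends only on the values of $\ell_n$ at its arguments. It is then $m$-simple for all $m\ge n$. We write $Tf=f\circ T$.

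If $(q_n)$ is bounded, the summability condition shows that $h_{n+1}/h_n$ is bounded and that
\begin{equation}\label{small}
\max S(N,k)/h_{N-2}\to0\quad(N\to\infty)\qquad\text{for each fixed }k.
\end{equation}

We call $T$ \emph{rigid} if $T^{t_j}f\to f$ for all $f\in L^2$ along some $t_j\to\infty$. It is \emph{mildly mixing} if $\mu(E\triangle T^{t_j}E)\to0$ with $t_j\to\infty$ forces $\mu(E)\in\{0,1\}$. The \emph{off-diagonal} joinings $\Delta^t$ are defined by $\Delta^t(F)=\int F(x,T^tx)\,d\mu(x)$. We say that $T$ has \emph{two-fold MSJ} if its only ergodic self-joinings are $\mu\times\mu$ and the $\Delta^t$.

A description is \emph{trivial} if the infinite word $\lim v_n$ is periodic.

\begin{definition}\label{defflat}
A description is \emph{flat} if for every $K$ there are $M>N\ge K$ such that $S(N,M-N)$ is a singleton and $q_N\cdots q_{M-1}\ge K$.
\end{definition}

This is a version, in terms of parameters, of rank one by flat stacks (cf.\ \cite{Fe}). For bounded $(q_n)$, flatness is the negation of \eqref{GHtest}. We quote the following results. Canonical parameters enter only through (F3).

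\begin{enumerate}
\item[(F1)] The centralizer of a rank-one transformation is the weak closure of its powers \cite{King}. Hence it is trivial iff the transformation is not rigid.
\item[(F2)] For a nontrivial description, $\{B_0,X\setminus B_0\}$ is a generating partition \cite[Section 2]{GH}.
\item[(F3)] A nontrivial description with bounded cutting parameter is flat iff its canonical cutting parameter is unbounded \cite[Section 2]{GH}.
\item[(F4)] If $(q_n)$ is bounded, $T$ is totally ergodic iff for all $d>1$ and $N$ there are $n\ge N$ and $i$ with $d\nmid h_N+a_{n,i}$ \cite[Theorem 1.3]{GH}.
\item[(F5)] A weakly mixing, non-mixing transformation with two-fold MSJ has MSJ of all orders \cite{GHR}; see also \cite[Section 3]{R1}.
\end{enumerate}

\begin{lemma}\label{flatrigid}
In a trivial description the spacers are eventually constant, so the description is flat. A transformation with a flat description is rigid.
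\end{lemma}

\begin{proof}
Suppose $\lim v_n$ has least period $P$, and take $h_N\ge P$. Every occurrence of $v_N$ starts at a multiple of $P$, so $P\mid h_N+a_{n,i}$ for $n\ge N$. Also $a_{n,i}<P$. Hence these spacers are all equal.

Now take $K,N,M$ as in Definition~\ref{defflat}, with common spacer $a$. Then $T^{h_N+a}$ carries each $N$-block of $X_M$ but the last onto the next one. So it preserves $\ell_N$ outside a set of measure at most $1/K+\mu(X\setminus X_N)$.
\end{proof}

\section{Characterizing trivial centralizer}

In the first three subsections we assume $q_n\le Q$ for all $n$. We will show that rigidity is equivalent to the following condition.
\begin{enumerate}
\item[$(*)$] There are $N_j\to\infty$ such that for every $k$ and every $f\in L^2$,
\begin{equation}\label{star}
\max_{a,a'\in S(N_j,k)}\|T^{a-a'}f-f\|_2\to0\qquad(j\to\infty).
\end{equation}
\end{enumerate}

\subsection{Comparing gaps}

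\begin{lemma}\label{gaps}
Let $f\in L^2$, and suppose $T^{t_j}f\to f$ with $t_j\to\infty$. Define $N_j$ by $h_{N_j-1}<t_j\le h_{N_j}$. Then \eqref{star} holds for this $f$ and every $k$.
\end{lemma}

\begin{proof}
Write $N=N_j$ and $t=t_j$. Choose $(N-2)$-simple functions $f_j\to f$, so that $e_j=\|T^tf_j-f_j\|_2^2\to0$. Let $F(i)$ be the value of $f_j$ on the level $T^iB_N$.

Let $a\in S(N,k)$. A proportion at least $Q^{-k}$ of each level of $X_N$ lies in $N$-blocks followed by the gap $a$. On that part, $T^t$ sends level $h_N-t+i$ to level $i-a$, for $a\le i<t$. Therefore
\[
\mu(B_N)\sum_{a\le i<t}|F(i-a)-F(h_N-t+i)|^2\le Q^ke_j .
\]
Apply this to two elements $a<a'$ of $S(N,k)$, and put $d=a'-a$. For large $j$ we have $t-a'\ge h_{N-2}$, by \eqref{small} and $t>2h_{N-2}$. The triangle inequality then gives
\[
\mu(B_N)\sum_{0\le i<h_{N-2}}|F(i+d)-F(i)|^2\le4Q^ke_j .
\]
The lowest $h_{N-2}$ levels of $X_N$ form an $(N-2)$-block, and $\mu(B_{N-2})\le Q^2\mu(B_N)$. So the integral of $|T^df_j-f_j|^2$ over the lowest $h_{N-2}-d$ levels of $X_{N-2}$ is at most $4Q^{k+2}e_j$. The rest of $X$ has measure at most $\mu(X\setminus X_{N-2})+d/h_{N-2}$, which tends to $0$. Since the functions $|f_j|^2$ are uniformly integrable, \eqref{star} follows.
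\end{proof}

\subsection{Flattening a description}

\begin{proposition}\label{flatten}
If $(*)$ holds, then $T$ has a flat description with the same cutting parameter.
\end{proposition}

\begin{proof}
We construct descriptions $D_0,D_1,\dots$ of $T$, with towers in $X$ having bases $B_n^r$, and integers $0=P_0<P_1<\cdots$. The description $D_r$ will have the original towers and spacers from stage $P_r$ on. Let $D_0$ be the given description.

Given $D_{r-1}$, take $N=N_j>P_{r-1}$ with $j$ large, and put $P_r=N+r+1$. Replace every spacer of the stages $N,\dots,N+r-1$ by $\min S(N,r)$. This deletes a certain number of $1$s from $v_{P_r}$. Add that number to $a_{N+r,1}$. The length of $v_{P_r}$ is now what it was before, so we can read the new word along the original tower $X_{P_r}$. This defines the towers of $D_r$ at the stages below $P_r$.

There are at most $Q^{r+1}$ $N$-blocks in $X_{P_r}$. Each has been moved by a power $T^d$, where $d$ is a sum of at most $2Q^{r+1}$ differences of elements of $S(N,r)$. Nothing has changed inside the blocks. Hence for $n\le P_{r-1}$,
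\[
\mu(B_n^r\triangle B_n^{r-1})\le Q^{r+1}\max_d\mu(T^dB_n^{r-1}\triangle B_n^{r-1}).
\]
These finitely many sets $B^{r-1}_n$ do not depend on $j$. By $(*)$ we can choose $j$ so that the right side is less than $2^{-r}/h_{P_{r-1}}$ for all $n\le P_{r-1}$.

As $r\to\infty$, the spacers at each stage stabilize and $B_n^r$ converges in measure to a set $B_n'$. The relations that define a cutting and stacking construction pass to the limit. For $n=P_r$ the height is still $h_n$, and $h_n\mu(B'_n\triangle B_n)\le2^{-r}$. So the new towers exhaust $X$ and their levels generate the measure algebra. Thus the limiting parameters describe $T$. They are flat, because the $r$ stages changed at step $r$ to have equal spacers are never changed again.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

If $T$ is rigid, then $(*)$ holds by Lemma~\ref{gaps}. If $(*)$ holds, then $T$ has a flat description with bounded cutting parameter, by Proposition~\ref{flatten}. That in turn makes $T$ rigid, by Lemma~\ref{flatrigid}. So these three statements are equivalent. By (F1), (F3) and Lemma~\ref{flatrigid}, each of (1) and (2) is equivalent to the failure of $(*)$.

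It remains to compare $(*)$ with (3). Counting levels of $X_N$ gives
\begin{equation}\label{hamming}
\bigl|\delta_N(d)-\mu(B_0\triangle T^dB_0)\bigr|\le\mu(X\setminus X_N)+d/h_N .
\end{equation}
By \eqref{small} and \eqref{hamming}, condition $(*)$ applied to $f=1_{B_0}$ shows that (3) fails.

Conversely, suppose (3) fails. Choose $N_j\ge j$ with $\delta_{N_j}(|a-a'|)<1/j$ for all $a,a'\in S(N_j,j)$. By \eqref{small} and \eqref{hamming}, \eqref{star} holds for $f=1_{B_0}$ and each $k$. If the description is nontrivial, (F2) extends \eqref{star} to all $f\in L^2$. If it is trivial, $(*)$ holds because the spacers are eventually constant. \qed

\medskip
For a nontrivial description, (F2) and \eqref{hamming} give $\lim_N\delta_N(d)>0$ for each $d>0$. This is why (3) reduces to \eqref{GHtest} when the differences of nearby spacers are bounded.

\subsection{Unbounded cutting}

The example in Theorem~\ref{thmB} is a variant of Katok's map (cf.\ \cite{Fe}), in which the two halves of a tower also carry different spacer patterns.

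\begin{proof}[Proof of Theorem~\ref{thmB}]
The power $T^{2h_n+2}$ carries all but three of the $4r_n+1$ $n$-blocks of $X_{n+1}$ onto $n$-blocks. So $T$ is rigid, and its centralizer is nontrivial.

Suppose $T$ had a flat description, and let $f=1_{B_0}$. Apply Definition~\ref{defflat} to that description, and let $t=t_K$ be the height of its stage-$N$ tower plus the common spacer. Its stage-$M$ tower $Y$ has height at least $(K-1)t$. Approximate $f$ by the indicator $f_K$ of a union of levels of its stage-$N$ tower. On $Y$, the value of $f_K$ depends only on the level modulo $t$. As $K\to\infty$ we have $t\to\infty$, $\mu(Y)\to1$ and $\|f-f_K\|_1\to0$.

Return to the original description, and let $m$ be the largest integer with $h_m\le\sqrt K\,t$. Put $g=h_m+1$ and $D=|T^gf-f|$. The function $t^{-1}\sum_{0\le i<t}T^i|T^gf_K-f_K|$ equals a constant $c_K$ on all of $Y$ except its top $t+g$ levels. These levels have measure tending to $0$. Hence
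\[
\Bigl\|\frac1t\sum_{0\le i<t}T^iD-c_K\Bigr\|_1\to0 .
\]
Let $H^-$ consist of the lowest $2r_m(h_m+1)$ levels of $X_{m+1}$, and let $H^+=X_{m+1}\setminus H^-$. Both have measure tending to $1/2$. For $0\le i<t$ we have $\mu(T^iH^\pm\triangle H^\pm)\le2t/h_{m+1}\to0$. It follows that
\[
\int_{H^+}D\,d\mu-\int_{H^-}D\,d\mu\to0 .
\]

In $H^-$ all gaps between $m$-blocks equal $1$, so $T^g$ carries blocks onto blocks and $\int_{H^-}D\,d\mu\to0$. In $H^+$ the gaps are alternately $0$ and $2$. So, off a set of measure tending to $0$, $T^g$ changes $\ell_m$ by $+1$ on half of the blocks and by $-1$ on the others. Hence $\int_{H^+}D\,d\mu\to\frac12\mu(B_0\triangle TB_0)>0$, a contradiction.
\end{proof}

\section{Minimal self-joinings}

In this section $T$ is given by \eqref{chacon}, with $1\le a_n\le n+1$ and with $a_n=1$ infinitely often. Then $T$ is totally ergodic by (F4), and
\[
h_n\ge3^n,\qquad \mu(X\setminus X_n)\le(n+1)3^{-n}.
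\]
For $x\in X_n$, the gap after the $n$-block of $x$ is independent of $\ell_n(x)$. It is $0$ with probability $1/2$, and it is the spacer $a_{n+j}$ with probability $3^{-j-1}$, for $j\ge0$. The same holds for the gap before the block.

\begin{lemma}\label{step}
Suppose that $a_n=\dots=a_{n+L-1}=s$ and that the next $M$ terms of $(a_m)$ equal $1$. Put $\eps=3^{-L}$. Let $g$ be a random variable taking the values $0,s,1$ with probabilities $\frac12,\frac{1-\eps}2,\frac\eps2$. Then for all $t\in\Z$ and all $n$-simple $F\colon X\times X\to[0,1]$,
\[
\bigl|\Delta^{t\pm h_n}(F)-\E\,\Delta^{t\mp g}(F)\bigr|\le3^{-M}+\bigl(n+1+2|t|+2s\bigr)3^{-n}.
\]
\end{lemma}

\begin{proof}
The law of the gap is within $3^{-M}$ of the law of $g$ in total variation. Suppose $|t|+s\le\ell_n(x)<h_n-|t|-s$ and the gap after the block of $x$ is $g\le s$. Then $T^{t+h_n}x$ and $T^{t-g}x$ lie in the same level of $X_n$. The points excluded by the condition on $\ell_n(x)$ have measure at most $\mu(X\setminus X_n)+2(|t|+s)/h_n$. For the other sign, use the gap before the block.
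\end{proof}

\subsection{The construction}

For $d\ge0$ put
\[
\eps_d=3^{-2^d},\qquad m_d=7\cdot2^d,\qquad A_d=\{0,1\}^{m_d},
\]
and order $A_d$ lexicographically. Note that $\eps_{d+1}=\eps_d^2$ and $2^{-m_d}\le\eps_d^4$. For $d\ge1$, $b\in A_d$ and $\xi\in\{0,1\}$, let $b^\xi\in A_{d-1}$ consist of the last $m_{d-1}$ letters of the word $b\xi$.

Fix a tree $\Gamma$. We build the sequence $(a_n)$ from left to right, together with an increasing function $t_p\colon A_{|p|}\to\N$ for each $p\in\Gamma$. Let $t_\emptyset$ be the increasing bijection onto $\{1,\dots,128\}$.

Go through the nonempty $p\in\N^{<\N}$ in a fixed order in which parents precede their children. For each $p$, first append a term $1$ to the sequence. If $p\in\Gamma$, with parent $u$ and $|p|=d$, then create one \emph{run} of $p$ for each $b\in A_d$, in increasing order, as follows. Suppose this is the $i$-th run created overall, where $i\ge1$. Let $R_i$ be the largest value of the functions $t_\bullet$ defined so far, and let $\eta_i=2^{-i}\eps_d^4$.
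\begin{enumerate}
\item[(i)] Append $1$s until the next index $n$ satisfies $\omega(n)\ge R_i$ and $(n+1+6R_i)3^{-n}\le\eta_i/2$. Call this index $n(p,b)$.
\item[(ii)] Append $2^d$ terms equal to $t_u(b^1)-t_u(b^0)$. These $2^d$ stages form the run. Define
\[
t_p(b)=h_{n(p,b)}+t_u(b^1).
\]
\item[(iii)] Append $M$ terms equal to $1$, where $M$ is least with $3^{-M}\le\eta_i/2$. In particular $M\ge5$.
\end{enumerate}

Each new value $t_p(b)$ exceeds all earlier ones, and $1\le a_n\le\omega(n)$. Every initial segment of $(a_n)$ depends on the membership in $\Gamma$ of only finitely many nodes, so the assignment is continuous. Write $T=T_\Gamma$.

Let $\tau_p(b)$ be a random variable equal to $t_u(b^1)$, $t_u(b^0)$, $t_u(b^1)-1$ with probabilities $\frac12$, $\frac{1-\eps_d}2$, $\frac{\eps_d}2$. By Lemma~\ref{step},
\begin{equation}\label{rule}
\bigl|\Delta^{r\pm t_p(b)}(F)-\E\,\Delta^{r\pm\tau_p(b)}(F)\bigr|\le\eta_i
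\end{equation}
whenever $|r|\le R_i$ and $F$ is $n(p,b)$-simple with values in $[0,1]$.

For $w\in\Gamma\setminus\{\emptyset\}$, let $n(w)$ be the first stage of the first run of $w$. Let $\eta(w)$ be the sum of $\eta_i$ over that run and all later ones. Along any sequence of distinct nodes, $n(w)\to\infty$ and $\eta(w)\to0$. Put $\kappa_d=\prod_{j>d}(1-\eps_j)^2$, so that $\kappa_d\ge3/4$ and $\kappa_d\to1$.

The spacer used in a run of a child of $p$ has the form $t_p(b)-t_p(b')$, where $b$ and $b'$ differ only in the last letter. The next lemma follows such a difference toward the root.

\begin{lemma}\label{descent}
Let $u\subsetneq p$ be nodes of $\Gamma$ of lengths $d<D$, and let $w\subseteq p$ be a child of $u$. Let $b_D,b'_D\in A_D$ differ only in the last letter. Using independent fair bits, define $b_{j-1}=b_j^{\xi_j}$ and $b'_{j-1}=(b'_j)^{\xi'_j}$. Let $G$ be the event that $b_j\ne b_j'$ for all $d\le j\le D$. Then for every $n(w)$-simple $F$ with values in $[0,1]$,
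\begin{align}
\Delta^{t_p(b_D)}(F)&\ge\kappa_d\,\E\,\Delta^{t_u(b_d)}(F)-\eta(w),\label{one}\\
\Delta^{t_p(b_D)-t_p(b'_D)}(F)&\ge\kappa_d\,\E\bigl[1_G\,\Delta^{t_u(b_d)-t_u(b'_d)}(F)\bigr]-\eta(w).\label{two}
\end{align}
Moreover $\Prob(G^c)\le\sum_{j\ge d}2^{-m_j}$, and so $\kappa_d\Prob(G)\ge2/3$. If $D\ge d+m_d$, then $b_d$ and $b_d'$ are independent and uniform on $A_d$.
\end{lemma}

\begin{proof}
Consider a node of length $j$ between $w$ and $p$. In \eqref{rule}, each of the two outcomes corresponding to $\xi=0,1$ has probability at least $(1-\eps_j)/2$. The third outcome contributes a nonnegative term. Applying \eqref{rule} with $r=0$ at each of these nodes, from $p$ down to $w$, gives \eqref{one}.

For \eqref{two}, suppose $b_j\ne b_j'$. Apply \eqref{rule} first to the one whose run comes later, and then to the other. Each time, the remaining term $r$ is bounded in absolute value by a value of some $t_\bullet$ defined before the run in question, so $|r|\le R_i$. Discard the term if $b_{j-1}=b'_{j-1}$, and otherwise continue. No run is used twice along one sequence of outcomes, so the total error is at most $\eta(w)$.

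The word $b_j$ consists of the last $m_j$ letters of $b_D\xi_D\cdots\xi_{j+1}$, and similarly for $b'_j$. If $D-j<m_j$, it still contains the last letter of $b_D$, so $b_j\ne b_j'$. Otherwise $b_j$ and $b'_j$ are independent and uniform, and they agree with probability $2^{-m_j}$.
\end{proof}

\subsection{Mild mixing}

\begin{proposition}\label{mild}
$T_\Gamma$ is mildly mixing for every tree $\Gamma$.
\end{proposition}

\begin{proof}
Suppose that $0<\mu(E)<1$ and that $\psi(t)=\mu(E\triangle T^tE)$ tends to $0$ along a sequence of times tending to infinity. Total ergodicity gives $\psi(t)>0$ for $t\ne0$. Let $f=1_E$.

Since $S(N,1)=\{0,a_N\}$, Lemma~\ref{gaps} gives spacers $s_j=a_{N_j}$ with $\psi(s_j)\to0$. Necessarily $s_j\to\infty$. So for large $j$ we have $s_j=t_{p_j}(b)-t_{p_j}(b')$, where $b,b'$ differ only in the last letter, and each node occurs as $p_j$ only finitely often.

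We have $\psi(t)=\Delta^t(F)$ for $F(x,y)=|f(x)-f(y)|$. Approximating $E$ by unions of levels changes $\psi$ uniformly little. So \eqref{two} holds for this $F$, with $\eta(w)$ replaced by some $\eta'(w)$ that still tends to $0$ along distinct nodes.

Let $\Gamma'$ be the infinite tree of initial segments of the $p_j$. If some $u$ has infinitely many children in $\Gamma'$, then \eqref{two} gives
\[
\limsup_j\psi(s_j)\ge\tfrac23\min_{b\ne b'}\psi\bigl(t_u(b)-t_u(b')\bigr)>0,
\]
which is false. By K\"onig's lemma, $\Gamma'$ therefore has an infinite branch $u_0\subset u_1\subset\cdots$. On the unit circle define
\[
\varphi_d(z)=2^{-m_d}\sum_{b\in A_d}z^{t_{u_d}(b)},\qquad
\chi_d(z)=2^{-m_d}\sum_{b\in A_d}\E\,z^{\tau_{u_d}(b)} .
\]

For each $d$, infinitely many $p_j$ extend $u_{d+m_d}$. Apply Lemma~\ref{descent} to them with $u=u_d$, and let $j\to\infty$. With $b,b'$ independent and uniform on $A_d$, we get
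\begin{align*}
2\|f\|_2^2-2\|\varphi_d(T)f\|_2^2&=\E\,\psi\bigl(t_{u_d}(b)-t_{u_d}(b')\bigr)\\
&\le\eta'(u_{d+1})/\kappa_d+\sum_{j\ge d}2^{-m_j}\longrightarrow0 .
\end{align*}
Thus $|\varphi_d|\to1$ in measure for the spectral measure $\sigma_f$. This measure is not concentrated at $1$. So along a subsequence, $|\varphi_d|\to1$ pointwise on a Borel set $\Lambda$ with $1\notin\Lambda$ and $\sigma_f(\Lambda)>0$. The indicators of levels span a dense subspace of $L^2$, so one of them, say $g$, has $\sigma_g(\Lambda)>0$. We show that this is impossible.

Take $d\ge1$ so large that $g$ is $n(u_d)$-simple, and put
\[
e_b=T^{t_{u_d}(b)}g-\E\,T^{\tau_{u_d}(b)}g\qquad(b\in A_d).
\]
Suppose the run of $(u_d,b)$ is the $i$-th. By \eqref{rule} with $F(x,y)=g(x)g(y)$, we have $|\langle e_b,T^rg\rangle|\le\eps_d^4$ for $0\le r\le R_i$. Hence $|\langle e_b,e_{b'}\rangle|\le2\eps_d^4$ for $b'<b$. Since $\|e_b\|_2\le1$, averaging over $b$ gives
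\[
\|\varphi_d-\chi_d\|_{L^2(\sigma_g)}^2\le2^{-m_d}+2\eps_d^4\le3\eps_d^4 .
\]
If $b\in A_d$ and $\xi$ are uniform and independent, then $b^\xi$ is uniform on $A_{d-1}$. So $|\chi_d-\varphi_{d-1}|\le\eps_d$ everywhere. Telescoping, we find for all $D>d$ that
\begin{equation}\label{close}
\|\varphi_D-\chi_d\|_{L^2(\sigma_g)}\le2\eps_d^2+\sum_{j>d}(2\eps_j^2+\eps_j)\le4\eps_d^2 .
\end{equation}

On the other hand, $|1+\eps z^{-1}|^2=(1+\eps)^2-\eps|1-z|^2$ for $|z|=1$. Therefore
\[
|\chi_d(z)|\le\tfrac12|1+\eps_dz^{-1}|+\tfrac12(1-\eps_d)\le1-\tfrac18\eps_d|1-z|^2 .
\]
Let $D\to\infty$ in \eqref{close} along the chosen subsequence. Fatou's lemma gives $\int_\Lambda|1-z|^4\,d\sigma_g\le2^{10}\eps_d^2$. As $d$ is arbitrarily large, $\sigma_g(\Lambda)=0$, a contradiction.
\end{proof}

\subsection{Trees with an infinite branch}

\begin{proposition}\label{ill}
If $\Gamma$ has an infinite branch, then $T_\Gamma$ does not have two-fold MSJ.
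\end{proposition}

\begin{proof}
Let $u_0\subset u_1\subset\cdots$ be a branch, and choose any $b_D\in A_D$. Let $\nu$ be a limit point of the joinings $\Delta^{t_{u_D}(b_D)}$ in the compact space of self-joinings. For each $d$ put $N=n(u_{d+1})$, and let $F_d$ be the indicator of
\[
\{(x,y)\in X_N\times X_N:\ \ell_N(y)-\ell_N(x)\in t_{u_d}(A_d)\}.
\]

By step (i) of the construction, $\max t_{u_d}/h_N\to0$. Hence $\Delta^t(F_d)\to1$ uniformly over $t\in t_{u_d}(A_d)$, and \eqref{one} gives $\nu(F_d)\to1$. However, $(\mu\times\mu)(F_d)\le\max t_{u_d}/h_N\to0$. Also $\Delta^k(F_d)\to0$ for each fixed $k$, because $\min t_{u_d}\to\infty$. So $\nu$ is not a mixture of $\mu\times\mu$ and the off-diagonals. Some ergodic component of $\nu$ is therefore none of these.
\end{proof}

\subsection{Trees without an infinite branch}

Let $\theta_n(x)=\ell_n(x)/h_n\in\R/\Z$ for $x\in X_n$, and let $\theta_n(x)=0$ otherwise. Let $\rho_n(x,y)$ be the distance in $\R/\Z$ between $\theta_{n+1}(x)$ and $\theta_{n+1}(y)$. This is an $(n+1)$-simple pseudometric. We say that stage $n$ \emph{separates} $(x,y)$ if $\rho_n(x,y)\ge1/50$.

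\begin{lemma}\label{flip}
There is a conull set $X'$ such that the following hold for all $x,y\in X'$.
\begin{enumerate}
\item[(a)] If only finitely many stages separate $(x,y)$, then $y$ lies in the orbit of $x$.
\item[(b)] Let $n$ be a sufficiently large stage that separates $(x,y)$. After possibly interchanging $x$ and $y$, there is an interval $I$ of $h_{n-4}$ integers with these properties. Both $I$ and $I+h_n$ lie in $[-2h_{n+1},2h_{n+1}]$. As $t$ runs through $I$, the point $T^ty$ runs through the levels of $X_{n-4}$. For all $t\in I$ and all $n$-simple $F$,
\begin{equation}\label{flipeq}
F(T^{t+h_n}x,T^{t+h_n}y)=F(T^tx,T^{t-a_n}y).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X_n$, let $x_n\in\{0,1,2\}$ record which $n$-block of $X_{n+1}$ contains $x$. Choose an invariant conull set $X'$ on which the levels separate points and whose points $x$ have three further properties: $x\in X_n$ for large $n$; the sequence $(x_n)$ is not eventually constant; and the gap after the $n$-block of $x$ is at most $2n$ for large $n$. The last holds almost everywhere by the Borel--Cantelli lemma. Put $k_n=\ell_n(y)-\ell_n(x)$.

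(a) For large $n$, the number $k_n/h_n$ is within $1/50$ of some $j_n\in\{-1,0,1\}$. We have
\[
3k_{n+1}/h_{n+1}=k_n/h_n+y_n-x_n+o(1),
\]
so $3j_{n+1}=j_n+y_n-x_n$ for large $n$. If $j_n\ne0$ for all large $n$, this forces $j_{n+1}=j_n$ and $y_n-x_n=2j_n$. Then $x_n$ is eventually constant, which we have excluded. So $j_n=0$ for some large $n$. From then on $y_n=x_n$, and $k_n$ equals a constant $k$. Thus $y=T^kx$.

(b) We may assume $k_{n+1}>0$. If $k_{n+1}\le h_{n+1}/2$, move both points back in time until $x$ is in $B_{n+1}$. Otherwise move both forward until $y$ next enters $B_{n+1}$, and interchange them. Write $h=h_n$ and $a=a_n$. After this shift of time by at most $h_{n+1}$, we have $\ell_{n+1}(x)=0$ and $\ell_{n+1}(y)=k$ with $0.06h\le k\le1.54h$.

Consider the times $t$ with $0\le t<h$ and $h+a\le t+k<2h$. At such a time, $x$ is in the first $n$-block and $y$ is in the second, at level at least $a$. At time $t+h$, the point $x$ is at the same level of the second block, while $y$ is in the third block, $a$ levels lower than before. This gives \eqref{flipeq}.

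These times form an interval of length at least $0.05h\ge4h_{n-4}$. The gaps between the $(n-4)$-blocks of $X_n$ are at most $n$. So during this interval $y$ passes through a whole $(n-4)$-block, and we take $I$ accordingly.
\end{proof}

\begin{proposition}\label{well}
If $\Gamma$ has no infinite branch, then $T_\Gamma$ has two-fold MSJ.
\end{proposition}

\begin{proof}
Suppose $\nu$ is an ergodic self-joining other than $\mu\times\mu$ and the $\Delta^k$. By ergodicity, $\nu$ gives measure zero to the graph of each $T^k$. So by Lemma~\ref{flip}(a), $\nu$-almost every pair is separated by infinitely many stages.

The ratio $h_{n+1}/h_{n-4}$ is bounded. By the pointwise ergodic theorem, for each bounded measurable $F$ and almost every $(x,y)$, the averages of $F(T^tx,T^ty)$ over the intervals $I$ and $I+h_n$ of Lemma~\ref{flip}(b) tend to $\nu(F)$ as $n\to\infty$. We use this for only countably many functions $F$.

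\smallskip
\emph{Claim 1: For almost every pair and every $s$, only finitely many separating stages $n$ have $a_n=s$.}

Otherwise, average \eqref{flipeq} over $I$, with $F$ the indicator of a product of two levels, and let $n\to\infty$. This shows that $\nu$ is invariant under $\mathrm{Id}\times T^s$ or under $T^s\times\mathrm{Id}$. Since $T^s$ is ergodic, $\nu=\mu\times\mu$. This proves Claim 1.

\smallskip
For $u\in\Gamma$ and $N\in\N$, let $F_{u,N}$ be the supremum of the $\rho_n$ over all stages $n\ge N$ in runs of children of $u$, with $\sup\emptyset=0$. These runs use only finitely many spacer values, all of them differences of values of $t_u$. By Claim 1, $\lim_NF_{u,N}\le1/50$ almost everywhere. So for each $u$ there is $N$ with
\begin{equation}\label{quiet}
\nu(F_{u,N})<0.03 .
\end{equation}

Fix a pair $(x,y)$ satisfying all the almost sure statements above, including the convergence of averages for every $F_{u,N}$. Call a node \emph{busy} if infinitely many separating stages lie in runs of its proper descendants. The root is busy by Claim 1, because $a_n=1$ outside the runs. Since $\Gamma$ has no infinite branch, some busy node $u$ has no busy child.

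By Claim 1, the runs of the children of $u$ contain only finitely many separating stages. Hence there are distinct children $w_1,w_2,\dots$ of $u$ and separating stages $n_j$ such that $n_j$ lies in a run of a proper descendant of $w_j$. Put $s_j=a_{n_j}$. Let $\bar\rho_j$ be the maximum of the $\rho_n$ over the stages $n$ in runs of $w_j$. It is a pseudometric. By step (iii) of the construction, it is $(n_j-4)$-simple, and it is $n(w)$-simple for every child $w$ of $w_j$.

\smallskip
\emph{Claim 2: $\liminf_j\Delta^{s_j}(\bar\rho_j)\ge4/27$.}

Let $b>b'$ be in $A_{|w_j|}$, and put $n=n(w_j,b)$ and $t=t_{w_j}(b)-t_{w_j}(b')$. Then $|t-h_n|\le R_i$, where $i$ is the index of the run of $(w_j,b)$. So $t/h_{n+1}\to1/3$ as $j\to\infty$, uniformly in $b$ and $b'$. On the lowest $h_{n+1}-t$ levels of $X_{n+1}$, the map $T^t$ adds $t/h_{n+1}$ to $\theta_{n+1}$. Hence $\Delta^{\pm t}(\bar\rho_j)\ge2/9-o(1)$.

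Now $s_j=t_p(c)-t_p(c')$ for some $p\supseteq w_j$, with $c,c'$ differing only in the last letter. If $p=w_j$, the claim follows at once. Otherwise apply \eqref{two} with $w_j$ in place of $u$. It gives $\Delta^{s_j}(\bar\rho_j)\ge\frac23\cdot\frac29-o(1)$. This proves Claim 2.

\smallskip
Choose $N$ as in \eqref{quiet}. For large $j$ we have $\bar\rho_j\le F_{u,N}$. Let $I$ be the interval given by Lemma~\ref{flip}(b) for $n=n_j$. All the functions involved are symmetric, so the possible interchange of $x$ and $y$ does not matter. For $t\in I$, the triangle inequality and \eqref{flipeq} give
\[
\bar\rho_j(T^ty,T^{t-s_j}y)\le F_{u,N}(T^tx,T^ty)+F_{u,N}(T^{t+h_n}x,T^{t+h_n}y).
\]
Average over $t\in I$. The right side tends to $2\nu(F_{u,N})<0.06$. On the left, $T^ty$ runs through all the levels of $X_{n-4}$, and $s_j/h_{n-4}\to0$. So the average on the left is $\Delta^{s_j}(\bar\rho_j)+o(1)$. This contradicts Claim 2.
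\end{proof}

\subsection{Proofs of Theorem~\ref{thmC} and Corollary~\ref{corD}}

Part (1) of the theorem is Proposition~\ref{mild} together with (F1). The transformation $T_\Gamma$ is not mixing, because $T^{h_n}$ maps a third of each level of $X_n$ back into that level. So part (2) follows from Propositions~\ref{ill} and \ref{well} and (F5).

The trees without an infinite branch form a complete coanalytic set, which is not Borel \cite[Section 27]{Ke}. This gives the first two assertions of the corollary. Since $a_n\le n+1$, the usual construction on $[0,1]$ makes $T_\Gamma$ a continuous function of $\Gamma$ for the weak topology. It remains to see that MSJ is coanalytic. It says that for each $k$, every probability measure on $[0,1]^k$ that is an ergodic self-joining of $T$ is a product of off-diagonal joinings. This is a universal quantifier over a compact metrizable space, applied to a Borel condition on $T$ and the measure. \qed

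\section{Concluding remarks}

We can now say what becomes of the procedure of \cite[Section 5]{GH} when only the cutting parameter is bounded. The test for total ergodicity is unchanged, as Gao and Hill showed. The test for trivial centralizer is correct once ``$a\ne a'$'' is replaced by condition (3) of Theorem~\ref{thmA}. The step from these two properties to MSJ fails under every growth condition on the spacers short of boundedness. By Corollary~\ref{corD}, no further Borel test can repair it.

Condition $(*)$ is often the easiest form of the criterion to refute. For example, suppose $(q_n)$ is bounded and $a_{n,1}$ is a polynomial in $n$ of degree $m\ge1$. Its $m$-th finite difference is a fixed integer $c\ne0$, and $c$ is a sum of boundedly many differences of elements of $S(N,m+1)$. So $(*)$ would give $T^c=\mathrm{Id}$. Hence $T$ has trivial centralizer, whatever the other spacers are. For polynomial Chacon-type transformations this was noted in \cite{R2}.

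For unbounded cutting parameter, Theorem~\ref{thmB} rules out the direct extension of Theorem~\ref{thmA}, and we do not offer a replacement. We have also not examined whether the three cuts in Theorem~\ref{thmC} can be reduced to two.

\end{document}
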